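# Cut-and-paste invariants of $G$-manifolds and Kosniowski's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosniowski conjectured that, for every finite group $G$, closed $G$-manifolds are classified up to equivariant cutting and pasting by the Euler characteristics of their strata. This paper disproves the conjecture, and proves it for every finite group when there are no strata of dimension 2 or 4. In general, the only further invariant is carried by a neighborhood of the strata of dimension at most 4. Our main technical result is a relative theorem on fibering over the circle up to unoriented bordism.

## 1. Introduction

Which properties of a closed manifold survive when it is cut open along a hypersurface and reglued by a diffeomorphism? For unoriented manifolds, Karras–Kreck–Neumann–Ossa [KKNO] showed that the Euler characteristic is the only such invariant.

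When a finite group $G$ acts, there are more. A $G$-manifold is stratified by *slice type*, that is, by the stabilizer of a point together with its action on the tangent space. The Euler characteristic of each stratum is invariant under equivariant cutting and pasting. These *slice type Euler characteristics* detect the cut-and-paste group $SK_n^G$ of closed $G$-manifolds up to torsion [KKNO, Chapter 3]. Kosniowski proved that they are complete invariants when $G$ is abelian of odd order [Ko, Theorem 5.2.1]. He conjectured that they are complete for every finite group (see [MNSSW, Section 1]).

The question has resurfaced in scissors congruence $K$-theory. Merling–Ng–Semikina–Sendón Blanco–Williams [MNSSW] lift equivariant $SK$-groups to spectra, and Calle–Chan [CC] assemble these into a genuine $G$-spectrum. Both papers record the classification of equivariant $SK$-invariants, which is the problem of understanding $\pi_0$, as open. Our main result proves Kosniowski's conjecture, for all finite groups, outside two exceptional dimensions.

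**Theorem A** (Theorem 5.4). *Let $G$ be a finite group, and let $M$ and $M'$ be closed $n$-dimensional $G$-manifolds with the same slice type Euler characteristics.*

1. *If neither has a stratum of dimension $2$ or $4$, then $[M]=[M']$ in $SK^G_n$.*
2. *In all cases, $[M\times\mathbb{RP}^4]=[M'\times\mathbb{RP}^4]$ in $SK_{n+4}^G$.*
3. *If $G$ has odd order, then $[M]=[M']$.*

Some exception is necessary, because the conjecture is false as stated.

**Theorem B** (Theorem 6.1). *Let $G=\langle a,b\mid a^8=b^4=1,\ bab^{-1}=a^5\rangle$, a group of order $32$. For $n=4$ and for every $n\geq 6$, there are closed $n$-dimensional $G$-manifolds with the same slice type Euler characteristics and different classes in $SK_n^G$.*

For arbitrary actions, we show that everything the Euler characteristics miss is concentrated on low-dimensional strata. Let $\gamma(M)$ denote the cut-and-paste class of the germ of $M$ along its strata of dimension at most $4$ (Definition 2.5).

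**Theorem C** (Theorem 5.5). *For every finite group $G$ and every $n$, the slice type Euler characteristics and $\gamma$ form a complete set of invariants for $SK_n^G$.*

These theorems carry over to $\pi_0$ of the Calle–Chan spectrum (Corollary 5.6). We do not compute the group in which $\gamma$ takes values. We also do not decide whether dimension $4$ has to be excluded in Theorem A, or whether the conjecture can fail for an abelian group.

To prove Theorems A and C, we make a $G$-manifold fiber over the circle one stratum at a time. Each step uses the following result. Here a *$\Gamma$-manifold* is a compact manifold with a principal $\Gamma$-bundle, and $T(h)$ denotes a mapping torus.

**Theorem D** (Theorem 4.1). *Let $\Gamma$ be a compact Lie group and $k\ne2,4$. Let $X$ be a $k$-dimensional $\Gamma$-manifold with $\partial X=T(h_0)$, where $h_0$ is an automorphism of a null-bordant $\Gamma$-manifold $N_0$. If $k$ is even, suppose that $\chi(X)$ is even and that $h_0$ acts unipotently on the mod $2$ homology of the $\pi_0\Gamma$-cover of $N_0$. Then $X$ is bordant, relative to its boundary, to a mapping torus extending $T(h_0)$.*

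The odd-dimensional case is essentially contained in the work of Kreck [Kr] and Quinn [Qu] on bordism of automorphisms. In even dimensions, Quinn finds an obstruction in an infinitely generated Witt group, which Ranicki [Ra] identifies with an $L$-group of a localized Laurent ring. We work over that ring, using the homology surgery of Cappell–Shaneson [CS].

Two points are new. First, in the unoriented setting, unipotent monodromy forces the obstruction to vanish. Second, unipotence can always be arranged, since replacing a monodromy by an odd power does not change the $SK$-class. The induction over families of slice types follows [KKNO, Ko].

Theorem B uses an invariant of surfaces that vanishes on tori and Klein bottles. Invariants of this kind go back to Neumann [Ne], and their unoriented versions appear in [COS, Vl]. Their role in equivariant bordism is studied in [ASSU].

Section 2 sets up slice types and $SK$-groups. Section 3 contains the algebra needed for Theorem D, which is proved in Section 4. Theorems A and C are proved in Section 5, and Theorem B in Section 6.

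## 2. Slice types and $SK$-groups

In this section we fix notation and compute how the $SK$-class changes along a cobordism. Manifolds are smooth, unoriented and, unless stated otherwise, compact. Corners are smoothed equivariantly. We fix a finite group $G$ and a dimension $n$.

**Definition 2.1.** The group $SK_n^G$ is the Grothendieck group of closed $n$-dimensional $G$-manifolds, modulo cutting along an invariant hypersurface $L$ and regluing by an equivariant diffeomorphism. The normal bundle of $L$ is required to be $L\times\mathbb R$, with trivial action on $\mathbb R$.

If $P,P',Q,Q'$ have the same boundary, then
$$[P\cup Q]+[P'\cup Q']=[P\cup Q']+[P'\cup Q].\tag{2.2}$$
Closed mapping tori vanish in $SK_n^G$. Indeed, $T(h)$ is obtained by cutting and pasting from a product $N\times S^1$, and so is the disjoint union of two copies of $N\times S^1$.

A *slice type* $\sigma=[H,V]$ is a conjugacy class of pairs consisting of a subgroup $H$ and a real $H$-representation $V$ with $V^H=0$ and $\dim V\le n$. We put $\dim\sigma=n-\dim V$. A point $x$ has type $\sigma$ if its stabilizer is $H$ and $V$ is the nontrivial part of its tangent representation, up to conjugacy. The $(n+1)$-manifolds we consider will contain only such types.

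The points of type $\sigma$ in $Q$ form the *stratum* $Q_\sigma$. Let $\chi_\sigma(Q)$ be the compactly supported Euler characteristic of $Q_\sigma/G$. It satisfies inclusion–exclusion and is multiplicative for bundles of $G$-manifolds over a base with trivial action. For a closed $n$-manifold,
$$\chi(M_\sigma)=(-1)^{\dim\sigma}\,|G:H|\,\chi_\sigma(M),$$
so the $\chi_\sigma$ carry the same information as the slice type Euler characteristics.

A *family* is a set of slice types which contains, with $\sigma=[H,V]$, all types occurring in $G\times_HV$. Apart from $\sigma$ itself, these types have dimension greater than $\dim\sigma$.

Let $\Gamma_\sigma$ be the compact Lie group of equivariant isometric automorphisms of the vector bundle $G\times_HV\to G/H$. For a $\Gamma_\sigma$-manifold $X$, write $D(X)$ and $S(X)$ for the associated bundles with fibers $G\times_HD(V)$ and $G\times_HS(V)$. If $Q_\sigma$ is compact, then $X=Q_\sigma/G$ is a $\Gamma_\sigma$-manifold and $D(X)$ is a tubular neighborhood of $Q_\sigma$. We have $\chi_\sigma(D(X))=\chi(X)$. For $\tau\neq\sigma$ we have $\chi_\tau(D(X))=0$, since the complement of the zero section is $S(X)\times(0,1]$.

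For $\sigma=[H,V]$ of dimension $k$, put
$$s_\sigma=[G\times_HS(V\oplus\mathbb R^{k+1})]\in SK_n^G.$$
Then $\chi_\sigma(s_\sigma)=\chi(S^k)$, and $\chi_\tau(s_\sigma)=0$ for every other $\tau$ with $\dim\tau\le k$.

**Lemma 2.3.** *If $U$ is a $G$-cobordism between closed $n$-manifolds $M$ and $M'$, then*
$$[M']-[M]=\sum_\sigma\big(\chi_\sigma(U)-\chi_\sigma(M)\big)s_\sigma .$$

*Proof.* Choose an invariant Morse function whose Hessian is positive definite normal to the stratum at every critical orbit. Such functions are constructed stratum by stratum [Ma]. Then $U$ is built from $M\times I$ by attaching handles
$$G\times_H(D^i\times D(W)),\qquad W=V\oplus\mathbb R^{k+1-i},$$
with trivial action on $D^i$. Such a handle changes $\chi_\sigma$ by $(-1)^i$ for $\sigma=[H,V]$ and leaves the other $\chi_\tau$ unchanged. It suffices to treat a single handle.

The corresponding surgery replaces $Q=G\times_H(S^{i-1}\times D(W))$ by $Q'=G\times_H(D^i\times S(W))$. We have $[Q\cup Q']=s_\sigma$. Put $c_i=[Q\cup Q]$, so that $c_0=0$ and, for $i\le k$, $[Q'\cup Q']=c_{i+1}$. By (2.2), $c_i+c_{i+1}=2s_\sigma$, and hence $c_i=(1-(-1)^i)s_\sigma$. Using (2.2) again,
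$$[M']-[M]=s_\sigma-c_i=(-1)^is_\sigma.\qquad\square$$

Applying the lemma to $M\times I$, viewed as a cobordism from $\varnothing$, gives
$$2[M]=\sum_\sigma\chi_\sigma(M)\,s_\sigma.\tag{2.4}$$
So the common kernel of the $\chi_\sigma$ is the torsion subgroup of $SK^G_n$, and it is killed by $2$.

**Definition 2.5.** Call $\sigma$ *low* if $\dim\sigma\le4$, and *high* otherwise. The group $SK_n^{G,\le4}$ is generated by the $n$-dimensional $G$-manifolds $Q$ whose boundary contains only high types. The relations are:

- additivity under disjoint union;
- $[Q]=0$ if $Q$ contains only high types;
- cutting and pasting, where the hypersurface may now meet $\partial Q$ transversally.

We write $\gamma\colon SK_n^G\to SK_n^{G,\le4}$ for the evident homomorphism.

Cutting along the boundary of a neighborhood of the low strata shows that $\gamma(M)$ depends only on the germ of $M$ along them.

## 3. Hermitian forms over a localized group ring

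In this section we prove that certain hermitian forms are hyperbolic. Let $\pi$ be a finite group. Let $\Omega\subset\mathbb Z[z^{\pm1}]$ be the multiplicative set of Laurent polynomials whose highest and lowest coefficients are $\pm1$. Put
$$A=\Omega^{-1}\mathbb Z[z^{\pm1}],\qquad R=A[\pi],\qquad \bar R=R/2=\mathbb F_2(z)[\pi],\qquad \Lambda=A[\pi\times\mathbb Z/2].$$
Let $t$ generate $\mathbb Z/2$. The involution is given by $z^*=z^{-1}$, by $g^*=g^{-1}$ for $g\in\pi$, and by $t^*=-t$. On matrices, $*$ denotes the conjugate transpose. Setting $t=\pm1$ identifies $\Lambda$ with
$$\{(a_+,a_-)\in R\times R : a_+\equiv a_-\bmod 2\},\qquad (a_+,a_-)^*=(a_-^*,a_+^*).$$
The central element $\rho=1/(1-z)$ satisfies $\rho+\rho^*=1$.

Let $\mathfrak r$ be the radical of $\mathbb F_2[\pi]$. Call a simple factor $E$ of $\mathbb F_2[\pi]/\mathfrak r$ *self-dual* if the involution preserves it. For such $E$ there is a map of rings with involution $\Lambda\to E(z):=E\otimes\mathbb F_2(z)$. Finally, put $\mathcal O=\mathbb F_2[z^{\pm1},(1-z)^{-1}]$, fix $\epsilon=\pm1$, and let $J=\left(\begin{smallmatrix}0&1\\ \epsilon&0\end{smallmatrix}\right)$, with blocks of size $m$.

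**Proposition 3.1.** *Let $\psi\in GL_{2m}(\Lambda)$ satisfy $\psi^*=\epsilon\psi$. Suppose that for every self-dual $E$, the induced form over $E(z)$ is extended from a nonsingular hermitian form on a finitely generated projective $E\otimes\mathcal O$-module. Then $v^*\psi v=J$ for some $v\in GL_{2m}(\Lambda)$.*

We first solve the equation modulo $2$, and then modify the solution so that it lifts. Write $\bar\psi$ for the image of $\psi$ over $\bar R$.

**Lemma 3.2.** *There is $\bar v\in GL_{2m}(\bar R)$ with $\bar v^*\bar\psi\bar v=J$.*

*Proof.* We begin modulo $\mathfrak r$. On a pair of simple factors exchanged by the involution, $\bar\psi$ has components $(\psi_1,\psi_2)$, and $(\psi_1^{-1}J,1)$ is a solution.

Let $E=M_a(\mathbb F_q)$ be self-dual. Hermitian Morita equivalence turns $\bar\psi$ into a hermitian form of dimension $2ma$ over $F=\mathbb F_q(z)$. By hypothesis, this form is extended from the principal ideal domain $\mathbb F_q\otimes\mathcal O$. Its determinant is therefore a self-conjugate unit $cz^i(1-z)^j$. Self-conjugacy means that $c^*=c$ and $j=-2i$.

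Now $z^{-1}(1-z)^2=(1-z)(1-z)^*$ in characteristic $2$. Also $c=dd^*$ for some $d\in\mathbb F_q$, since both squaring and the norm of a quadratic extension are surjective here. So the determinant is a norm.

The involution on $F$ is nontrivial, and its fixed field has transcendence degree one over a finite field. Over such a field, every quadratic form in at least five variables is isotropic [La]. Hence hermitian forms over $F$ of dimension at least $3$ are isotropic. Splitting off hyperbolic planes leaves a form of dimension $2$ whose determinant is a norm, and this form is hyperbolic as well. Thus $\bar\psi$ is isometric to $J$ modulo $\mathfrak r$.

Suppose that $\bar v^*\bar\psi\bar v=J+\delta$, where $\delta=\delta^*$ has entries in $\mathfrak r^j\bar R$. Since $\rho+\rho^*=1$, replacing $\bar v$ by $\bar v(1-\rho J\delta)$ moves the error into $\mathfrak r^{2j}\bar R$. As $\mathfrak r$ is nilpotent, this process terminates. $\square$

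Let $R_0=\mathbb Z((z))[\pi]$ and $R_\infty=\mathbb Z((z^{-1}))[\pi]$, with their $z$-adic and $z^{-1}$-adic topologies. Let $\bar R_0$ and $\bar R_\infty$ be their reductions modulo $2$. The involution exchanges the two completions, and invertible matrices form an open set over each.

The ring $R$ is dense in $R_0\times R_\infty$, because Laurent polynomials are dense in each factor and $1/(1+z^j)$ tends to $(1,0)$. In the same way, $\bar R$ is dense in $\bar R_0\times\bar R_\infty$.

**Lemma 3.3.** *The group $\{u\in GL_{2m}(\bar R): u^*Ju=J\}$ is dense in $GL_{2m}(\bar R_0)$.*

*Proof.* This group contains
$$\begin{pmatrix}w&0\\0&(w^*)^{-1}\end{pmatrix},\qquad \begin{pmatrix}1&c+c^*\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&0\\c+c^*&1\end{pmatrix}$$
for $w\in GL_m(\bar R)$ and $c\in M_m(\bar R)$. By density, the pairs $(w,w^*)$ and $(c,c^*)$ approximate arbitrary pairs of invertible, respectively arbitrary, matrices over $\bar R_0$. Here a matrix over the Artinian ring $\bar R$ is invertible as soon as it is invertible over $\bar R_0$.

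So the closure of the group contains all invertible block diagonal matrices and all block unitriangular matrices. These generate $GL_{2m}(\bar R_0)$, because $\bar R_0$ is Artinian. $\square$

**Lemma 3.4.** *If a matrix over $\bar R$ lifts to invertible matrices over $R_0$ and over $R_\infty$, then it lifts to an invertible matrix over $R$.*

*Proof.* Choose any lift $v$ over $R$. The two given lifts are $v+2y_0$ and $v+2y_\infty$. If a matrix $y$ over $R$ is close to $(y_0,y_\infty)$, then $v+2y$ is invertible over both completions. Its determinant as an $A$-linear map is then a unit in both $\mathbb Z((z))$ and $\mathbb Z((z^{-1}))$. So the numerator of this determinant lies in $\Omega$, and $v+2y$ is invertible over $R$. $\square$

*Proof of Proposition 3.1.* Write $\psi=(\psi_+,\psi_-)$. By Lemmas 3.2 and 3.3, there is a solution $\bar v$ whose expansion at $z=0$ is $1+O(z)$. It lifts to an invertible matrix over $R_0$.

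The expansion of $\bar v^*$ at $\infty$ is $1+O(z^{-1})$. Hence $\bar v=\bar\psi^{-1}(\bar v^*)^{-1}J$ also lifts to an invertible matrix over $R_\infty$. By Lemma 3.4, $\bar v$ lifts to some $v_-\in GL_{2m}(R)$.

Put $v_+=\psi_+^{-1}(v_-^*)^{-1}J$. Then $v_+\equiv v_-$ modulo $2$, so $v=(v_+,v_-)$ lies in $GL_{2m}(\Lambda)$. The first component of $v^*\psi v$ is $v_-^*\psi_+v_+=J$. The second component is then $J$ by hermitian symmetry. $\square$

## 4. Fibering over the circle up to bordism

Throughout this section, $\Gamma$ is a compact Lie group and $\pi=\pi_0\Gamma$. Isomorphisms and bordisms of $\Gamma$-manifolds include the principal bundles. We write $X\sim X'$ if $X$ and $X'$ have the same boundary and $X\cup_\partial X'$ bounds. We write $\widetilde N$ for the $\pi$-cover of a $\Gamma$-manifold $N$.

**Theorem 4.1.** *Let $k\neq2,4$, and let $X$ be a $k$-dimensional $\Gamma$-manifold with $\partial X=T(h_0)$, where $h_0$ is an automorphism of a null-bordant closed $\Gamma$-manifold $N_0$. If $k$ is even, suppose that $\chi(X)$ is even and that $h_0$ acts unipotently on $H_*(\widetilde N_0;\mathbb F_2)$. Then $h_0$ extends to an automorphism $h$ of a $\Gamma$-manifold with boundary $N_0$, such that $X\sim T(h)$.*

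An even number of points bounds, and a circle is a mapping torus, so we may assume $k\ge3$.

Put $B=B\Gamma\times BO$ and $\Pi=\pi_1B=\pi\times\mathbb Z/2$. Every $\Gamma$-manifold maps to $B$ by its principal bundle and its stable normal bundle. Since $B$ has finite type, surgery below the middle dimension [W1, Theorem 1.2] applies to this map.

Taking total space and fiber gives an isomorphism of unoriented bordism groups
$$\mathfrak N_{k-1}(B\Gamma\times S^1)\cong\mathfrak N_{k-1}(B\Gamma)\oplus\mathfrak N_{k-2}(B\Gamma).$$
So the projection $T(h_0)\to S^1$ extends over some $\Gamma$-manifold $X_1$ with boundary $T(h_0)$. After replacing $X$ by $X_1\sqcup(X_1\cup_\partial X)$, we may assume that it extends to a map $X\to S^1$. The parity of $\chi(X)$ is invariant under $\sim$.

### Self-cobordisms

From now on, cobordisms between manifolds with boundary $N_0$ are products along the boundary. A *self-cobordism* is a cobordism $Z$ from $N$ to $N'$, together with an isomorphism $N'\to N$ extending $h_0$. Gluing its ends gives a $\Gamma$-manifold $\widehat Z$ with boundary $T(h_0)$. Cutting along a regular fiber of $X\to S^1$ shows that $X=\widehat Z$ for some $Z$. Our aim is to make $Z$ a product.

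If $Y$ is a cobordism starting at $N$, let $Y'$ be the copy of $Y$ starting at $N'$, and let $\overline Y$ be the reversed cobordism.

**Lemma 4.2.** *If $Z\sim Y\cup Z_1\cup\overline{Y'}$, then $\widehat Z\sim\widehat Z_1$. This holds in particular if $Z_1=\overline Y\cup Z\cup Y'$, or if $Z\cup Y'\cong Y\cup Z_1$ relative to the boundary.*

*Proof.* Closing up $Y\cup Z_1\cup\overline{Y'}$ gives the same manifold as closing up $\overline Y\cup Y\cup Z_1$. All three assertions now follow because the doubles $\overline Y\cup Y$ and $Y\cup\overline Y$ are bordant to cylinders relative to the boundary. $\square$

### Odd dimensions

*Proof of Theorem 4.1 for $k=2l+1$.* By surgery on $N$ and Lemma 4.2, we may assume that $N\to B$ is $l$-connected. By surgery in the interior of $Z$, we may assume the same for $Z\to B$. Then $(Z,N)$ and $(Z,N')$ are $(l-1)$-connected. Handle trading gives a decomposition of $Z$ with handles of index $l$ and $l+1$ only (see [W3]; for $l=1$ this needs only connectedness).

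Each $l$-handle defines an element of $\pi_l(B,N)$, which is trivial. So the attaching spheres can be homotoped into a small disc in such a way that the resulting $l$-spheres are null-homotopic in $B$. They have dimension $l-1$ in a $2l$-manifold, so by general position the homotopy is an isotopy to a trivial link.

The normal bundles of the resulting $l$-spheres are stably trivial of rank $l+1$, hence trivial. Thus the $l$-handles form a boundary connected sum $Y$ of $N\times I$ with $r$ copies of $S^l\times D^{l+1}$, each carrying the trivial $\Gamma$-bundle.

The same argument applies to the duals of the $(l+1)$-handles, which are attached to $N'$. There are also $r$ of these, as the Euler characteristic of the middle level shows. Hence $Z\cong Y\cup Z_1\cup\overline{Y'}$ with $Z_1$ a product, and Lemma 4.2 applies. $\square$

### Even dimensions

Now let $k=2l\ge6$. We use the rings of Section 3. Put $\Lambda_0=\mathbb Z[\Pi][z^{\pm1}]$, the group ring of $\pi_1(B\times S^1)$, so that $\Lambda=\Omega^{-1}\Lambda_0$. The orientation character is the projection to $\pi_1BO$, which gives the involution of Section 3.

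Call $X$ *acyclic* if it is connected, the map $\phi\colon X\to B\times S^1$ is an isomorphism on $\pi_1$, and $H_*(X;\Lambda)=0$.

**Lemma 4.3.** *We may assume that $X$ is acyclic.*

*Proof.* By surgery in the interior, make $\phi$ $l$-connected.

The homology $H_*(\partial X;\Lambda_0)$ is that of the $\Pi$-cover of $N_0$. It is a finitely generated abelian group on which $z$ acts by an automorphism, so it is killed by an element of $\Omega$. The homology $H_*(B\times S^1;\Lambda_0)$ is killed by $1-z$. Both therefore vanish with coefficients in $\Lambda$.

It follows that $H_i(X;\Lambda)=0$ for $i<l$. By Poincaré duality, the chain complex of $X$ over $\Lambda$ is equivalent to the single module $K=H_l(X;\Lambda)$ in degree $l$. This module is stably free of rank $(-1)^l\chi(X)$ (compare [W1, Lemma 2.3]). Its intersection form $\psi$ is nonsingular and $\epsilon$-hermitian, where $\epsilon=(-1)^l$. After connected sum with copies of $S^l\times S^l$, the module $K$ is free of even rank $2m$.

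Unipotence says that $H_*(\partial X;\mathbb F_2[\pi][z^{\pm1}])=H_*(\widetilde N_0;\mathbb F_2)$ is killed by a power of $1-z$. So the chain complex of $\partial X$ is contractible over $\mathcal O[\pi]$, and hence over $E\otimes\mathcal O$ for every self-dual $E$. The latter is a matrix ring over a principal ideal domain. By duality and universal coefficients, the intersection form on $H_l(X;E\otimes\mathcal O)/\text{torsion}$ is nonsingular. Its extension to $E(z)$ is the form induced by $\psi$.

By Proposition 3.1, $\psi$ is hyperbolic. Let $e_1,\dots,e_m$ be a basis of a Lagrangian summand $L\subset K$. The relative Hurewicz theorem gives $\Omega^{-1}\pi_{l+1}(\phi)\cong K$. After multiplying by elements of $\Omega$, we may thus assume that $e_i$ comes from some $x_i\in\pi_{l+1}(\phi)$.

Each $x_i$ determines a regular homotopy class of framed immersed $l$-spheres [W1, Theorem 1.1]. Their intersection numbers vanish, since $\Lambda_0\subset\Lambda$. Their self-intersections $\mu(x_i)$ lie in $\Lambda_0/\{b-\epsilon b^*\}$, and we use the identities of [W1, Theorem 5.2]. If $a$ represents $\mu(x_i)$, then $a+\epsilon a^*=0$. Therefore $\mu((1-z)x_i)$ is represented by
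$$(1-z)(1-z^{-1})a=b-\epsilon b^*,\qquad b=(1-z)a,$$
and so it vanishes. Since $l\geq3$, the Whitney trick represents the classes $(1-z)x_i$ by disjoint framed embedded spheres. These classes still form a basis of $L$.

Perform surgery on these spheres, with trace $U$ and result $X'$. The fundamental group is unchanged. The homology $H_*(U;\Lambda)$ is $K/L$, concentrated in degree $l$. The map from it to $H_*(U,X';\Lambda)\cong L^*$ is given by $\psi$, and is an isomorphism. Thus $X'$ is acyclic. $\square$

We next remove a finiteness obstruction. Let $C_*$ be a finite based free $\Lambda_0$-complex with $\Omega^{-1}C_*$ acyclic. After multiplying the basis elements by suitable powers of $z$, they span a $\mathbb Z[\Pi][z]$-subcomplex $C_*^+$.

The homology of $C_*^+$ is finitely generated over $\mathbb Z[z]$ and is killed by a monic polynomial, so it is finitely generated over $\mathbb Z$. Hence $C_*^+$ is equivalent to a finite complex of finitely generated projective $\mathbb Z[\Pi]$-modules. Let $o(C_*)\in\widetilde K_0(\mathbb Z[\Pi])$ be its class.

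Different choices of $C_*^+$ differ by finite free complexes, so $o(C_*)$ is well defined. It is additive in based short exact sequences. For acyclic $X$, the resulting class $o(X)$ is Wall's finiteness obstruction for the positive half $X^+$ of the infinite cyclic cover.

**Lemma 4.4.** *We may assume in addition that $o(X)=0$.*

*Proof.* Choose an idempotent $p\in M_r(\mathbb Z[\Pi])$ whose image represents $-o(X)$, and put
$$w=(z-1)p+(1-p).$$
Attach $r$ trivial $2$-handles to $X\times I$, creating spheres $\alpha_j$. Then attach $3$-handles along the classes $\sum_jw_{ij}\alpha_j$. These classes are null-homotopic in $B\times S^1$ and $k\geq6$, so they are represented by disjoint framed embeddings.

We obtain a cobordism $U$ over $B\Gamma\times S^1$ from $X$ to a manifold $X'$, and all three have the same fundamental group. The complexes of $(U,X)$ and $(U,X')$ each have two terms, with differentials $w$ and $\pm w^*$. Both differentials are invertible over $\Lambda$, so $X'$ is acyclic.

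Over $\mathbb Z[\Pi][z]$, the matrix $w$ is injective with cokernel $\operatorname{im}p$. The matrix $zw^*=(1-z)p^*+z(1-p^*)$ is injective with cokernel $\operatorname{im}p^*\oplus\operatorname{im}(1-p^*)$, which is free. Hence
$$o(X')=o(U)=o(X)+[\operatorname{im}p]=0.\qquad\square$$

**Lemma 4.5.** *We have $X\sim\widehat Z_1$ for a self-cobordism $Z_1$ which is a connected $h$-cobordism.*

*Proof.* Since $\Pi$ is finitely presented, we can exchange $1$- and $2$-handles across a regular fiber $N$, away from the boundary. In this way $N$ and the complementary cobordism $Z$ become connected with fundamental group $\Pi$ [Fa].

Then $X^+=Z\cup zZ\cup z^2Z\cup\cdots$ has one end. Its neighborhoods $z^jX^+$ all have fundamental group $\Pi$. By [W2] and Lemma 4.4, they are finitely dominated with vanishing finiteness obstruction.

We apply Siebenmann's end theorem in its relative form [Si, Chapter X]. It says that, in dimension at least $6$, an end with stable fundamental group, finitely dominated neighborhoods and vanishing finiteness obstruction has a collar extending a given collar of the boundary. So the end has a collar $\mathcal E\cong N_1\times[0,\infty)$ extending $N_0\times[c,\infty)$.

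Let $Y$ be the closure of $X^+\smallsetminus\mathcal E$. Its translate $zY$ is a copy of $Y'$. Stretch this copy along the collar $z\mathcal E$ until $Z\cup Y'$ contains a neighborhood of $Y$, and write $Z\cup Y'=Y\cup Z_1$. The cobordism $Z_1$ is the region between two nested collars of the same end, so it is an $h$-cobordism. Now apply Lemma 4.2. $\square$

The last step is a form of the stabilization of $h$-cobordisms in [HL].

*Proof of Theorem 4.1 for $k=2l\geq6$.* By Lemma 4.5, we may assume that $X=\widehat Z$, where $Z$ is a connected $h$-cobordism. Let $Y$ be $N\times I$ with $r$ trivial $2$-handles attached. Then $Z\cup Y'$ has the homotopy type of the wedge of $N$ with $r$ two-spheres $\alpha_j$.

For $a\in GL_r(\mathbb Z[\pi_1N])$, the classes $\sum_j a_{ij}\alpha_j$ are represented by disjoint embedded spheres with trivial normal bundle and trivial $\Gamma$-bundle. Joining them to a collar of $N$ and thickening gives an embedding $Y\to Z\cup Y'$ of $\Gamma$-manifolds, relative to $N$. It is a homotopy equivalence with Whitehead torsion $\tau(Z,N)\pm[a]$. For large $r$, we can choose $a$ so that this torsion vanishes.

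Write $Z\cup Y'=Y\cup Z_1$. The cores of the handles have codimension at least $3$, so $Z_1$ is an $h$-cobordism, and its torsion vanishes. By the $s$-cobordism theorem, $Z_1$ is a product. Lemma 4.2 completes the proof. $\square$

## 5. The classification of $G$-manifolds

We now apply Theorem 4.1 to the strata of a $G$-manifold, in order of increasing dimension. The following notion records the progress of the induction.

**Definition 5.1.** Let $\mathcal F$ be a family. An *$\mathcal F$-presentation* of $x\in SK_n^G$ is an expression
$$x=[M]+\sum_{\tau\in\mathcal F}e_\tau s_\tau,\qquad M=T(h)\cup M^\circ,\qquad e_\tau\in\mathbb Z.$$
Here $h$ is an automorphism of an $(n-1)$-dimensional $G$-manifold $N$. The $G$-manifold $M^\circ$ contains only types in $\mathcal F$, and $\partial M^\circ=T(h|_{\partial N})$.

An element with a $\varnothing$-presentation is the class of a closed mapping torus, and so it is zero.

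**Lemma 5.2.** *If $x$ has an $\mathcal F$-presentation with monodromy $(N,h)$, then for every odd $m$ it has one with monodromy $(N\sqcup N,\,h^m\sqcup\mathrm{id})$.*

*Proof.* The degree modulo $2$ identifies $\mathfrak N_1(S^1)$ with $\mathbb Z/2$. So there is a surface $P$ with three boundary circles and a map $g\colon P\to S^1$ restricting to the power maps of degrees $1$, $m$ and $0$. By adding closed components, we arrange that $\chi(P)=0$.

Attach the pullback $g^*T(h)$ to $M\times I$ along $T(h)$. This gives a cobordism $U$ with $\chi_\tau(U)=\chi_\tau(M)$ for all $\tau$. Its other end is the union of $T(h^m\sqcup\mathrm{id})$ and $M^\circ\cup g^*T(h|_{\partial N})$, and the second piece contains only types in $\mathcal F$. By Lemma 2.3, the two ends have the same class. $\square$

**Proposition 5.3.** *Suppose that all $\chi_\tau(x)$ vanish and that $x$ has an $\mathcal F$-presentation. Let $\sigma\in\mathcal F$ have minimal dimension $k$, and suppose $k\ne2,4$. Then $x$ has an $(\mathcal F\smallsetminus\{\sigma\})$-presentation.*

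*Proof.* Put $\Gamma=\Gamma_\sigma$. By minimality, $X=M^\circ_\sigma/G$ and $N_0=(\partial N)_\sigma/G$ are compact $\Gamma$-manifolds. By uniqueness of invariant tubular neighborhoods, we may isotope $h$ so that on $D(N_0)\subset\partial N$ it is induced by an automorphism $h_0$ of $N_0$. Then $\partial X=T(h_0)$.

Apply Lemma 5.2, taking $m$ to be the odd part of the order of $h_0$ on $H_*(\widetilde N_0;\mathbb F_2)$. The new $N_0$ is a union of two isomorphic $\Gamma$-manifolds, so it bounds. The new $h_0$ acts on homology with order a power of $2$, hence unipotently.

Mapping tori contribute nothing to $\chi_\sigma$, so
$$0=\chi_\sigma(x)=\chi(X)+e_\sigma\chi(S^k).$$
In particular $\chi(X)$ is even. By Theorem 4.1, $h_0$ extends to an automorphism $h_1$ of some $N_1$, and there is a $\Gamma$-manifold $W$ with $\partial W=X\cup T(h_1)$.

Attach $D(W)$ to $M\times I$ along $D(X)\subset M^\circ$. The other end of this cobordism is
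$$M_1=\big(T(h)\cup D(T(h_1))\big)\ \cup\ \big(\overline{M^\circ\smallsetminus D(X)}\cup S(W)\big).$$
The first piece is the mapping torus of an automorphism of $N\cup_{D(N_0)}D(N_1)$. The second contains only types in $\mathcal F\smallsetminus\{\sigma\}$. By Lemma 2.3,
$$[M_1]=[M]+\chi(W,X)\,s_\sigma .$$
So replacing $M$ by $M_1$ replaces $e_\sigma$ by $e'_\sigma=e_\sigma-\chi(W,X)$ and changes no other coefficient.

It remains to arrange that $e'_\sigma=0$. If $k$ is even, this is automatic, because $0=\chi_\sigma(x)=2e'_\sigma$. If $k$ is odd, add to $W$ a closed $(k+1)$-manifold of Euler characteristic $e'_\sigma$, carrying the trivial bundle. $\square$

**Theorem 5.4.** *Let $x=[M]-[M']\in SK_n^G$ satisfy $\chi_\sigma(x)=0$ for all $\sigma$.*

1. *If $M$ and $M'$ have no strata of dimension $2$ or $4$, then $x=0$.*
2. *In all cases, $x\times\mathbb{RP}^4=0$.*
3. *If $G$ has odd order, then $x=0$.*

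*Proof.* The types occurring in $M\sqcup M'$ form a family $\mathcal F$. By (2.4),
$$x=[M\sqcup M']-\sum_{\tau\in\mathcal F}\chi_\tau(M')s_\tau ,$$
which is an $\mathcal F$-presentation with $N=\varnothing$.

(1) Repeated use of Proposition 5.3 produces a $\varnothing$-presentation.

(2) Use Proposition 5.3 to remove the types of dimension $0$ from $\mathcal F$. A mapping torus has no $0$-dimensional strata, so $x$ is now a combination of manifolds without such strata. Then $x\times\mathbb{RP}^4$ is a combination of manifolds whose strata all have dimension at least $5$. Its slice type Euler characteristics vanish, so (1) applies.

(3) Here $\Gamma=\Gamma_\sigma$ contains a product of unitary groups with odd index. We claim that a closed $\Gamma$-manifold with even Euler characteristic is bordant to a mapping torus in dimensions $2$ and $4$ as well.

The mod $2$ homology of $B\Gamma$ is generated by that of the classifying space of a maximal torus. In positive degrees at most $4$, the latter is spanned by classes of three kinds of mapping tori:

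- the $2$-torus with a complex line bundle $L$ of degree one;
- products of two of these;
- the projective bundle $\mathbb P(L\oplus\mathbb C)$ with its tautological line bundle.

Together with a point, these generate $\mathfrak N_*(B\Gamma)$ over $\mathfrak N_*$ in this range. The claim thus reduces to trivial bundles, where it is a theorem of Conner–Floyd [CF].

We now run the induction keeping $N=\varnothing$. At each step $X$ is closed with even Euler characteristic, so it is bordant to some $T(h_1)$. Add to $M$ the bundle over $T(h_1)$ with fiber $G\times_H\mathbb{RP}(V\oplus\mathbb R)$. This is a closed mapping torus, so $x$ is unchanged.

A group of odd order that preserves a line fixes it pointwise. Hence the added manifold contains only types in $\mathcal F$, and the quotient of its $\sigma$-stratum is $T(h_1)$. The new $X$ therefore bounds. The last two paragraphs of the proof of Proposition 5.3 now apply with $N_1=\varnothing$. $\square$

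**Theorem 5.5.** *Two closed $n$-dimensional $G$-manifolds $M$ and $M'$ have the same class in $SK^G_n$ if and only if $\gamma(M)=\gamma(M')$ and $\chi_\sigma(M)=\chi_\sigma(M')$ for all $\sigma$.*

*Proof.* Only sufficiency needs proof. Let $\mathcal F$ be the family of high types. By Proposition 5.3, it is enough to find an $\mathcal F$-presentation of $[M]-[M']$.

Call two finite lists $(Q_i)$ and $(Q'_j)$ of generators of $SK_n^{G,\le4}$ *linked* if there is an $(n+1)$-dimensional $G$-manifold $U$ with the following properties:

- $\partial U$ contains disjoint copies of the $Q_i$, the $Q_j'$ and a mapping torus, and the closure of the rest of $\partial U$ contains only high types;
- $\chi_\sigma(U)=\sum_i\chi_\sigma(Q_i)=\sum_j\chi_\sigma(Q'_j)$ for every low $\sigma$.

This condition is symmetric and is preserved by concatenating lists. A term common to both lists can be cancelled by gluing its two copies in $\partial U$ together.

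The two sides of each relation in Definition 2.5 are linked. For the first two relations, use a cylinder. For the third, suppose that $Q'$ is obtained from $Q$ by regluing along $L$ by $g$. Attach the product of $L$ with a two-dimensional $1$-handle to $Q\times I$, along two parallel collars of $L$, twisting one attachment by $g$. The outgoing end is $Q'\sqcup T(g)$, and $\chi_\sigma$ of the resulting manifold is $\chi_\sigma(Q)-\chi_\sigma(L)$. Adding a disjoint copy of $L\times\mathbb{RP}^2$ corrects the Euler characteristics.

It follows that $M$ and $M'$ are linked by some $U$. Since they are closed, $\partial U=M\sqcup M'\sqcup M_1$, where $M_1=T(h)\cup M^\circ$ and $M^\circ$ contains only high types. Lemma 2.3 and (2.4) give
$$[M]-[M']=[M_1]-\sum_\tau\big(\chi_\tau(U)-\chi_\tau(M)\big)s_\tau .$$
The coefficients vanish for low $\tau$, so this is an $\mathcal F$-presentation. $\square$

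We finish this section with manifolds with boundary. Let $SK_n^{G,\partial}$ be the group of [MNSSW], in which cuts must avoid the boundary. By [CC], it is $\pi_0^G$ of the genuine $G$-spectrum $K^\square_G(\mathscr M_n^G)$.

**Corollary 5.6.** *The group $SK_n^G$ embeds in $SK_n^{G,\partial}$. Two $G$-manifolds $Q$ and $Q'$ have the same class in $SK_n^{G,\partial}$ if and only if their boundaries are equivariantly diffeomorphic, their invariants $\chi_\sigma$ agree, and $\gamma(Q\cup_\partial Q')=\gamma(Q'\cup_\partial Q')$. The last condition may be omitted if $G$ has odd order, or if $Q$ and $Q'$ have no strata of dimension $2$ or $4$.*

*Proof.* Let $M$ and $M'$ be closed, and suppose that $M\sqcup P$ and $M'\sqcup P$ are related by cutting and pasting. Gluing a further copy of $P$ to the boundary throughout shows that $[M]=[M']$ in $SK_n^G$. This proves injectivity.

Closed $G$-manifolds form a free commutative monoid, so the class of $Q$ determines $\partial Q$. If the boundaries agree, then (2.2), applied with a collar as one of the four pieces, gives
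$$[Q]-[Q']=[Q\cup_\partial Q']-[Q'\cup_\partial Q'].$$
Now apply Theorems 5.4 and 5.5. $\square$

## 6. A counterexample to Kosniowski's conjecture

In this section we construct an $SK$-invariant carried by a $2$-dimensional stratum. Let
$$G=\langle a,b\mid a^8=b^4=1,\ bab^{-1}=a^5\rangle,\qquad H=\langle a^4,b^2\rangle\cong(\mathbb Z/2)^2 .$$

**Theorem 6.1.** *For $n=4$ and for every $n\ge6$, there are closed $n$-dimensional $G$-manifolds with the same slice type Euler characteristics and different classes in $SK_n^G$.*

The elements $a^2$ and $b^2$ are central, and $G/\langle a^4\rangle\cong(\mathbb Z/4)^2$. Suppose that $g=a^ib^j$ is conjugate to its inverse. Then $i$ and $j$ are even, so $g$ is central. Hence $g^2=1$, which forces $g\in H$. In particular, every nontrivial subgroup of $G$ meets $H$ nontrivially.

Define $\varphi\colon G\to\mathbb Z/4$ by $\varphi(a)=1$ and $\varphi(b)=0$, so that $\varphi(H)=0$. Let $\omega\in H^2(G;\mathbb F_2)$ be the pullback of the class of the extension $\mathbb Z/8\to\mathbb Z/4$. On a connected closed surface with a principal $G$-bundle, $\omega$ evaluates to zero exactly when the composite of the holonomy with $\varphi$ lifts to $\mathbb Z/8$.

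**Lemma 6.2.** *The class $\omega$ vanishes on every principal $G$-bundle over a torus or a Klein bottle. It does not vanish on some principal $G$-bundle over $\Sigma=T^2\#\mathbb{RP}^2$.*

*Proof.* Every homomorphism $\mathbb Z^2\to\mathbb Z/4$ lifts.

The Klein bottle has fundamental group $\langle x,y\mid yxy^{-1}=x^{-1}\rangle$. The holonomy of $x$ is conjugate to its inverse, so it lies in $H$ and is killed by $\varphi$. We obtain a lift by sending $x$ to $0$.

Finally, $\pi_1\Sigma=\langle x,y,w\mid xyx^{-1}y^{-1}=w^2\rangle$. Send $x,y,w$ to $b,a,a^2$. The class of $w$ has order $2$ in $H_1(\Sigma)$, whereas both lifts of $\varphi(a^2)=2$ have order $4$. So there is no lift. $\square$

*Proof of Theorem 6.1.* Let $\lambda_1,\lambda_2,\lambda_3$ be the nontrivial real characters of $H$. Put $c=n-4$ and $V=\lambda_1\oplus\lambda_2\oplus\lambda_3^{\oplus c}$.

For a closed $n$-dimensional $G$-manifold $M$, let $F$ be the union of the components of $M^H$ with normal representation $V$. This is a closed surface. Since $H$ is central, $G$ preserves $F$ and the line bundles $L_1,L_2$ formed by the $\lambda_1$- and $\lambda_2$-parts of its normal bundle.

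The subgroup $H$ acts freely on the fiber product $\widetilde F=S(L_1)\times_FS(L_2)$ of their sphere bundles. Therefore $G$ acts freely on $\widetilde F$, and we define
$$\beta(M)=\langle\omega,[\widetilde F/G]\rangle\in\mathbb F_2 .$$
Cutting and pasting $M$ cuts and pastes $\widetilde F$ equivariantly. This changes the bordism class of $\widetilde F/G\to BG$ by a mapping torus of a closed $1$-manifold, which is a union of tori and Klein bottles. By Lemma 6.2, $\beta$ is a homomorphism $SK_n^G\to\mathbb F_2$.

For a principal $G$-bundle $P\to\Sigma$, put
$$M_P=P\times_H\mathbb{RP}(\mathbb R\oplus V).$$
The group $G$ acts through the first factor, which is allowed because $H$ is central. Then $M_P$ is a bundle over $\Sigma$ with fiber $G\times_H\mathbb{RP}(\mathbb R\oplus V)$. So its slice type Euler characteristics do not depend on $P$.

The components of $\mathbb{RP}(\mathbb R\oplus V)^H$ have normal representations
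$$V,\qquad \lambda_1\oplus\lambda_2^{\oplus c}\oplus\lambda_3,\qquad \lambda_1^{\oplus c}\oplus\lambda_2\oplus\lambda_3,\qquad \lambda_1\oplus\lambda_2\oplus\lambda_3,$$
where the last component is present only if $c>0$. Since $c\neq1$, only the point $[\mathbb R]$ has normal representation $V$. Hence $F=P/H$ and $\widetilde F\cong P$.

By Lemma 6.2, $\beta(M_P)=1$ for a suitable $P$, while $\beta(M_P)=0$ for the trivial bundle. $\square$

**Remark 6.3.** The strata of $M_P$ have dimensions among $2$, $3$, $n-3$, $n-2$ and $n$. For $n\ge8$ none has dimension $4$, so the hypothesis on $2$-dimensional strata cannot be dropped from Theorem A(1). By (2.4) and Corollary 5.6, the difference of the two manifolds is an element of order $2$ in $\pi_0^GK_G^\square(\mathscr M_n^G)$.
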